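\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\core{\operatorname{core}}
\newcommand\rk{\operatorname{rk}}
\newcommand\wit{\operatorname{wit}}
\newcommand\nm{\operatorname{nm}}
\newcommand\cat{{}^{\frown}}
\newcommand\eps{\varepsilon}
\newcommand\case[2]{\paragraph{Case #1: #2.}}

\begin{document}
\title{A negative partition theorem for finite ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ne\v set\v ril--R\"odl theorem extends Ramsey's theorem to finite
ordered graphs, and the Erd\H os--Rado theorem extends it to infinitely many
colors. We prove that the common extension of the two is not a theorem of
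ZFC. There are finite ordered graphs $A$ and $B$ such that, if $V=L$ and
there is no weakly compact cardinal, then every ordered graph, of whatever
cardinality, has a coloring of its copies of $A$ with countably many colors
under which no copy of $B$ is monochromatic. Since Shelah proved the positive
statement consistent, the Ne\v set\v ril--R\"odl theorem for infinitely many
colors is independent of ZFC.

Under the same hypothesis there is a fixed $n$ such that the $n$-element
subsets of any graph can be colored with countably many colors so that every
induced copy of the countable Rado graph receives infinitely many colors.
\end{abstract}

\section{Introduction}\label{sec.intro}

An \emph{ordered graph} is a graph together with a linear order of its
vertices. A \emph{copy} of an ordered graph $A$ in an ordered graph $C$ is an
induced subgraph of $C$ which is isomorphic to $A$ by an order preserving
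map. For a cardinal $\mu$, the relation
\[
C\rightarrow(B)^A_\mu
\]
says that whenever the copies of $A$ in $C$ are colored with $\mu$ colors,
there is a copy of $B$ in $C$ in which all copies of $A$ have the same color.
We call $B$ the \emph{target} and $C$ the \emph{host}.

Two classical theorems supply hosts. Jaroslav Ne\v set\v ril and Vojt\v ech
R\"odl \cite{NR}, and independently Fred Abramson and Leo Harrington
\cite{AH}, proved that there is a finite host whenever $A$, $B$ and $\mu$ are
finite. Paul Erd\H os and Richard Rado \cite{ER} proved that there is a host
for every $\mu$ when $A$ and $B$ are finite complete graphs. It is natural to
ask whether there is a host for all finite $A$ and $B$ and all $\mu$.

The known results on finite targets point to a positive answer. Andr\'as
Hajnal \cite{Hajnal} showed in ZFC that every finite graph has a host for
colorings of the edges with any number of colors. For uncountable targets
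there is an obstruction: Hajnal and P\'eter Komj\'ath \cite{HK} showed that
consistently some graph of size $\aleph_1$ has no host, even for colorings of
the edges with two colors. On the other hand, Saharon Shelah \cite{Sh289}
proved it consistent that there is a host for every finite $A$, every
well-ordered $B$ and every $\mu$. Will Boney \cite{Boney} surveys relations
of this kind and their use in model theory.

Mirna D\v zamonja, Jean Larson and William Mitchell \cite{DLM1,DLM2} obtained
a specific host from a partition theorem for trees due to Shelah
\cite{Sh288}. They showed that if $\kappa$ is measurable after sufficiently
many Cohen subsets of $\kappa$ are added, then any coloring of the
$m$-element subsets of the $\kappa$-Rado graph $\mathbb G_\kappa$ with fewer
than $\kappa$ colors takes only finitely many values on some copy of
$\mathbb G_\kappa$. It follows that $\mathbb G_\kappa$, ordered in type
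$\kappa$, is a host for every $A$ with $m$ vertices, every finite $B$ and
every $\mu<\kappa$. They asked whether the underlying theorem on trees is
compatible with $V=L$. Natasha Dobrinen and Shelah \cite{DS} later showed
that in $L$ even a weak form of that theorem fails at the inaccessible
cardinals which are not weakly compact.

We show that even the consequence for finite targets can fail, and that it
can fail for all hosts at once. Here is the main result.

\begin{theorem}\label{thm.main}
There are finite ordered graphs $A$ and $B$ with the following property. If
$V=L$ and $C$ is an ordered graph such that no weakly compact cardinal is
smaller than $|C|$, then
\[
C\nrightarrow(B)^A_\omega .
\]
\end{theorem}

If ZFC is consistent, then it is consistent with $V=L$ and the absence of
weakly compact cardinals. Together with \cite{Sh289} this gives the following.

\begin{cor}\label{cor.indep}
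The statement that for all finite ordered graphs $A$ and $B$ there is an
ordered graph $C$ with $C\rightarrow(B)^A_\omega$ is independent of ZFC.
\end{cor}

The failure cannot be repaired by allowing finitely many colors on the
target. Recall that a set $X$ of vertices of a graph has \emph{infinite VC
dimension} if there are arbitrarily large finite $Y\subseteq X$ such that
each subset of $Y$ is the set of neighbors in $Y$ of some member of $X$. Every
induced copy of the countable Rado graph is such a set.

\begin{theorem}\label{thm.rado}
There is a natural number $n$ with the following property. If $V=L$ and $C$
is a graph such that no weakly compact cardinal is smaller than $|C|$, then
there is a coloring $d:[C]^n\to\omega$ which takes infinitely many values on
$[X]^n$ for every set $X$ of infinite VC dimension.
\end{theorem}

The colorings are simple: they come from the complete types of finite
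sequences in a large level of $L$. The work lies in showing that there is no
homogeneous copy of a certain finite bipartite graph. Given such a copy, we
regard the vertices on one side as programs and those on the other side as
inputs, the output being $1$ for an edge and $0$ for a non-edge. Condensation
allows us to compare the programs with one another. The outcome is either
that the inputs can be replaced by smaller ones, or that the programs can be
replaced by codes which are smaller than all the inputs, after which the two
sides exchange roles. Thus a least counterexample cannot exist. Arguments
which step down in this way usually consume a vertex at each step, as in the
proof of the Erd\H os--Rado theorem, and so give only lower bounds for the
size of a host. The essential feature of our reduction is that it consumes no
vertices.

The paper is arranged as follows. Section \ref{sec.machine} contains, with
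proofs, the small amount of fine structure that we use. In Sections
\ref{sec.compare} and \ref{sec.walks} we compare hulls along indiscernible
sequences. In Section \ref{sec.pres} we define the finite bipartite graph and
the notion of a presentation of it, and in Section \ref{sec.lower} we carry
out the reduction. Theorems \ref{thm.main} and \ref{thm.rado} are derived in
Section \ref{sec.color}. Section \ref{sec.remarks} lists some questions.

We finish the introduction with our conventions. Throughout we assume $V=L$
and fix an infinite cardinal $\lambda$ with no weakly compact cardinal below
it. Let $\theta=\lambda^{++}$. From Section \ref{sec.compare} on, all
ordinals are less than $\theta$, and the words \emph{definable}, \emph{type}
and \emph{indiscernible} refer to $(L_\theta,\in)$. A finite set of ordinals
is identified with its decreasing enumeration. Finite sets of ordinals are
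well-ordered by declaring $e<e'$ when the largest element of their symmetric
difference belongs to $e'$.

\section{A machine for $L$}\label{sec.machine}

In this section we describe a Silver machine (see \cite[Chapter IX]{Devlin}).
Our version is built on the names used by Sy Friedman and Peter Koepke
\cite{FK}. The facts in this section are standard, and we prove them because
we need them in this exact form.

List the formulas of set theory, written with $\neg$, $\wedge$ and $\exists$,
as $\varphi_n(v_0,\dots,v_{r(n)})$ for $n<\omega$. Arrange that whenever
$\exists v\,\psi$ is a subformula of $\varphi_n$, the formula $\psi$, with its
variables renamed so that $v$ is $v_0$, comes earlier in the list.

\begin{definition}
A \emph{name of rank $\alpha$} is a sequence $a=(\alpha,n,a_1,\dots,a_{r(n)})$
whose \emph{arguments} $a_1,\dots,a_{r(n)}$ are names of rank less than
$\alpha$. Its \emph{value} is
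\[
|a|=\{x\in L_\alpha: L_\alpha\models\varphi_n(x,|a_1|,\dots,|a_{r(n)}|)\}.
\]
Well-order the names by rank, then by $n$, and then lexicographically by
their arguments. The \emph{number} $\#a$ is the position of $a$ in this
order. Let $\alpha^*$ be the number of the first name of rank $\alpha+1$.
\end{definition}

The members of $L_\alpha$ are the values of the names of rank less than
$\alpha$. The number of a name is at least its rank and exceeds the numbers
of its arguments. For infinite $\alpha$, the ordinals $\alpha$ and $\alpha^*$
have the same cardinality. Each ordinal $\xi$ has a name $\check\xi$ of rank
$\xi$, given by the formula ``$v_0$ is an ordinal,'' and has no name of
smaller rank.

\begin{definition}
The \emph{machine} consists of the ordinals, their order, and the following
partial functions. For a name $a=(\alpha,n,a_1,\dots,a_r)$,
\[
\nm_n(\alpha,\#a_1,\dots,\#a_r)=\#a,\qquad \rk(\#a)=\alpha,\qquad
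\arg_m(\#a)=\#a_m ,
\]
and, if $|a|\ne\emptyset$, then $\wit(\#a)$ is the least $\#b$ such that
$|b|\in|a|$. Let $M_\sigma$ be the restriction of the machine to $\sigma$, a
function being undefined whenever its value is not below $\sigma$.
\end{definition}

\begin{lemma}[Condensation]\label{lem.cond}
Suppose $X\subseteq\sigma$ is closed in $M_\sigma$ and
$\pi:\bar\sigma\to X$ is its increasing enumeration. Then $\pi$ is an
isomorphism of $M_{\bar\sigma}$ with the substructure of $M_\sigma$ on $X$.
If $\alpha^*\le\bar\sigma$, then $\pi$ restricted to $\alpha$ extends to an
elementary embedding $\hat\pi:L_\alpha\to L_{\pi(\alpha)}$.
\end{lemma}

\begin{proof}
For a name $a$ of rank less than $\bar\sigma$, let $a^\pi$ be the result of
applying $\pi$ to all the ranks occurring in $a$. This map preserves the
order of names. Since $X$ is closed, a name with number below $\sigma$ has
its number in $X$ if and only if all ranks occurring in it belong to $X$. So
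$X$ is the set of $\#a^\pi$ for $a$ in an initial segment of the names, and
that segment has order type $\bar\sigma$. Hence $\#a^\pi=\pi(\#a)$ if
$\#a<\bar\sigma$, and $\#a^\pi\ge\sigma$ otherwise. This takes care of all the
functions except $\wit$.

We show by induction on $\alpha$ that if all names of rank less than $\alpha$
have numbers below $\bar\sigma$, then $\hat\pi(|a|)=|a^\pi|$ is a well-defined
$\in$-embedding of $L_\alpha$. Only successor steps need attention. Assume
the statement for $\alpha$, and let $a=(\alpha,n,\dots)$ with
$\#a<\bar\sigma$. Then $\hat\pi:L_\alpha\to L_{\pi(\alpha)}$ preserves every
subformula of $\varphi_n$. Indeed, suppose that a subformula
$\exists v_0\,\varphi_m$ holds in $L_{\pi(\alpha)}$ of
$|b_1^\pi|,\dots,|b_r^\pi|$. The name $b=(\alpha,m,b_1,\dots,b_r)$ precedes
$a$, so $\#b^\pi$ and $\wit(\#b^\pi)$ are in $X$, and there is a witness in
the range of $\hat\pi$. Thus $|b|\in|a|$ if and only if $|b^\pi|\in|a^\pi|$,
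for all $b$ of rank less than $\alpha$. As $\wit(\#a^\pi)$ lies in $X$ when
it is defined, $\pi$ commutes with $\wit$ at $\#a$.

If $\alpha^*\le\bar\sigma$, this argument applies to all formulas, so
$\hat\pi$ is elementary on $L_\alpha$. Equality and membership between the
values of names of rank at most $\alpha$ are expressed by formulas over
$L_\alpha$, so the statement holds for $\alpha+1$. Finally, the names
$\check\xi$ show that $\hat\pi$ agrees with $\pi$ on ordinals.
\end{proof}

Let $F_\beta$ be the finite set of those values of $\rk$, $\wit$ and the
functions $\arg_m$ at $\beta$ which are less than $\beta$. The value of
$\nm_n$ is at least as large as each of its arguments, so we have the
following.

\begin{lemma}[Finiteness]\label{lem.fin}
If $X$ is closed in $M_\beta$ and contains $F_\beta$, then $X\cup\{\beta\}$
is closed in $M_{\beta+1}$.
\end{lemma}

A \emph{term} is a term in the language of the machine. The \emph{time} of a
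convergent computation $t(\vec x)$ is the least ordinal which exceeds the
entries of $\vec x$ and the values of all subterms. So the computation
converges in $M_\sigma$ exactly when its time is at most $\sigma$.

\begin{lemma}\label{lem.term}
If $f$ is a function from a set of $r$-tuples of ordinals to the ordinals,
then there are a term $t$ and a pair $p$ of ordinals such that
$t(p,\vec x)=f(\vec x)$ on the domain of $f$.
\end{lemma}

\begin{proof}
Let $a$ be a name for $f$, let $\alpha$ be a limit ordinal above its rank, and
put $p=(\alpha,\#a)$. For a suitable $n$ the name
$(\alpha,n,a,\check x_1,\dots,\check x_r)$ has the value $\{f(\vec x)\}$.
Apply $\wit$ and then $\rk$ to its number.
\end{proof}

\section{Comparison of structures}\label{sec.compare}

\begin{definition}
A \emph{structure} is a pair $P=(\sigma,p)$, where $\sigma$ is an ordinal,
the \emph{stage} of $P$, and $p$ is a finite sequence from $\sigma$, the
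\emph{parameter} of $P$. For an ordinal $\nu$, called the \emph{level}, let
$H^\nu(P)$ be the closure of $(\nu\cap\sigma)\cup p$ in $M_\sigma$. If
$\pi:\bar\sigma\to H^\nu(P)$ is the increasing enumeration, put
$P^\nu=(\bar\sigma,\pi^{-1}(p))$ and $h^\nu(P)=\bar\sigma$. We call these the
\emph{collapse} and the \emph{height} of $P$ at level $\nu$.
\end{definition}

\begin{definition}
A \emph{code} $c$ consists of a finite set $e$ of ordinals and a finite
sequence $u$ of terms. It is \emph{below $\mu$} if $e\subseteq\mu$. Codes are
well-ordered first by $e$ and then by $u$. We write $c(r)$ for $u(r,e)$. If
$Q=(s,r)$ is a structure and $c(r)$ converges in $M_s$, then $Q[c]$ is the
structure $(s,c(r))$. For structures $P$ and $Q=(s,r)$, write
\begin{enumerate}
\item $P\equiv^\nu Q$ if $P^\nu=Q^\nu$;
\item $P\sqsubseteq^\nu Q$ if $P\equiv^\nu(\gamma,r)$ for some $\gamma\le s$;
\item $P\le^\nu_\mu Q$ if $P\equiv^\nu(\gamma,w)$ for some $\gamma\le s$ and
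some $w\subseteq H^\mu(Q)$, that is, if $P\sqsubseteq^\nu Q[c]$ for some code
$c$ below $\mu$;
\item $P<^\nu_\mu Q$ if in (3) one can also take $\gamma\in H^\mu(Q)$.
\end{enumerate}
\end{definition}

By condensation, $P\equiv^\nu Q$ means that there is an isomorphism between
$H^\nu(P)$ and $H^\nu(Q)$ which fixes the ordinals below $\nu$ and matches the
parameters. In that case a computation with arguments from the parameter and
from $\nu$ converges in one structure if and only if it converges in the
other, a value below $\nu$ is the same in both, and the two structures remain
equivalent when they are cut off at the time of the computation. All four
relations persist when $\nu$ is decreased or $\mu$ is increased. For
$\mu\le\nu$ they are transitive and depend only on $P^\nu$ and $Q^\nu$. We
use these facts without comment.

\begin{lemma}\label{lem.height}
$h^\nu(P)\le h^\nu(Q)$ if and only if $P\le^\nu_\nu Q$, and
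$h^\nu(P)<h^\nu(Q)$ if and only if $P<^\nu_\nu Q$.
\end{lemma}

\begin{proof}
If $w\subseteq H^\nu(Q)$, then $H^\nu(\gamma,w)\subseteq H^\nu(Q)\cap\gamma$,
which gives the implications from right to left. Conversely, let
$P^\nu=(\bar\sigma,\bar p)$ and let $\pi$ enumerate $H^\nu(Q)$. Take
$w=\pi(\bar p)$. Let $\gamma$ be $\pi(\bar\sigma)$ if the inequality is
strict, and the stage of $Q$ otherwise.
\end{proof}

\begin{definition}
The \emph{core} of $P=(\sigma,p)$ at level $\nu$ is
$\core^\nu(P)=(\sigma,w)$, where $w$ is the least finite set with
$H^\nu(\sigma,w)=H^\nu(P)$. We call $w$ the \emph{core parameter}.
\end{definition}

If $h^\nu(P)=h^\nu(Q)$, then $\core^\nu(P)\equiv^\nu\core^\nu(Q)$. For a
fixed $p$, the core parameter is a non-increasing function of $\sigma$ and of
$\nu$, because the conditions $w\subseteq H^\nu(\sigma,p)$ and
$p\subseteq H^\nu(\sigma,w)$ persist when $\sigma$ and $\nu$ grow.

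The next two lemmas show how we benefit from using complete types: each
member of a finite set definable from $z$ is itself definable from $z$.

\begin{lemma}\label{lem.mono}
Suppose $f$ is a partial function of one or two ordinal variables, with
values in a well-ordered set, which reverses the coordinatewise order and is
definable from $z$. If $x$ and $x'$ are in its domain and have the same type
over $z$, then $f(x)=f(x')$.
\end{lemma}

\begin{proof}
In any infinite sequence of pairs of ordinals, some term is coordinatewise at
most some later term. So there is no infinite sequence along which $f$
strictly increases, and the range of $f$ is finite.
\end{proof}

\begin{lemma}\label{lem.low}
Suppose $\mu\le\nu$ have the same type over $P$ and $Q$. If
$h^\nu(P)\le h^\nu(Q)$, then $P\le^\nu_\mu Q$, and if $h^\nu(P)<h^\nu(Q)$,
then $P<^\nu_\mu Q$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be the larger of the two stages. Given $\xi=\xi_n$, Lemma
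\ref{lem.height} shows that $P<^\xi_\xi Q$, or $Q<^\xi_\xi P$, or
$P\le^\xi_\xi Q\le^\xi_\xi P$. The witnesses are generated from the
parameters and finitely many ordinals below $\xi$. Take the least finite set
which suffices. Stop if it is empty, and otherwise let $\xi_{n+1}$ be its
largest element.

The resulting finite sequence is definable from $P$ and $Q$, so no $\xi_n$
lies in $[\mu,\nu)$. Take the largest $n$ with $\nu\le\xi_n$, or $n=0$ if
there is none. The witnesses found at $\xi_n$ use only ordinals below $\mu$,
and they work at level $\nu$. (If $\nu>\xi_0$, both $\equiv^{\xi_0}$ and
$\equiv^\nu$ are equality on the structures concerned.) So one of the three
alternatives holds with superscript $\nu$ and subscript $\mu$, and the
heights at level $\nu$ determine which.
\end{proof}

The last lemma of this section is the only place where the assumption on
weakly compact cardinals is used. The idea is familiar from the proof of
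$\diamondsuit^+$ in $L$.

\begin{lemma}\label{lem.bound}
For $\omega<\eta<\lambda$ there is a structure $U_\eta$, uniformly definable
from $\eta$, such that $h^\eta(P)\le h^\eta(U_\eta)$ whenever
$\eta\notin H^\eta(P)$.
\end{lemma}

\begin{proof}
If $\eta$ is not a regular cardinal, let $f$ map some $\mu<\eta$ into $\eta$
so that each ordinal below $\eta$ is at most some value of $f$. If $\eta$ is
regular, it is not weakly compact, so let $f:[\eta]^2\to2$ have no
homogeneous set of size $\eta$. Choose a limit ordinal $\alpha$ with
$\eta<\alpha<|\eta|^+$ and $f\in L_\alpha$.

Suppose $\eta\notin H^\eta(P)$ and $h^\eta(P)\ge\alpha^*$. Lemma
\ref{lem.cond} gives an elementary $\hat\pi:L_\alpha\to L_{\pi(\alpha)}$
which is the identity on $L_\eta$ and moves $\eta$. In the first case
$\hat\pi(f)=f$, although $\eta$ should be at most some value of
$\hat\pi(f)$. In the second case choose increasing $x_\xi<\eta$ for
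$\xi<\eta$ with $f(x_\zeta,x_\xi)=\hat\pi(f)(x_\zeta,\eta)$ for all
$\zeta<\xi$. This is possible by elementarity, since the requirements on
$x_\xi$ form a member of $L_\eta$, and $\eta$ meets them for $\hat\pi(f)$.
Some $\eta$ many of the $x_\xi$ form a homogeneous set. Either way we have a
contradiction.

By Lemma \ref{lem.term}, applied to a map of $\eta$ onto $\alpha^*$, some
structure has height at least $\alpha^*$ at level $\eta$. Let $U_\eta$ be the
least structure with the required property.
\end{proof}

\section{Walks}\label{sec.walks}

If $P$ has smaller height than $Q$, then there are many codes for $P$ in $Q$.
In this section we single out one which does not change as $P$ moves along an
indiscernible sequence. It is found by a descent of the kind used in the
machine proofs of Jensen's square principle \cite{Jensen,Devlin,FK}, and it
plays the role of the minimal walks of Stevo Todorcevic \cite{Tod}.

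\begin{definition}\label{def.walk}
Suppose $\mu\le\nu$ and $P\le^\nu_\mu Q=(s,r_0)$. The \emph{walk from $Q$ to
$P$ at $(\mu,\nu)$} is defined as follows. Given $r_n$, let $s_n$ be least
with $P\le^\nu_\mu(s_n,r_n)$. If $s_n=\beta+1$, $\beta\in H^\mu(s_n,r_n)$ and
$P\le^\nu_\mu(\beta,r')$ for $r'=(r_n\cap\beta)\cup F_\beta$, then put
$r_{n+1}=r'$. Otherwise stop.

Let $k_n$ be the core parameter of $(s_n,r_n)$ at level $\mu$, and let $c_n$
be the least code with $(s_0,r_0)[c_n]=(s_0,k_n)$.
\end{definition}

The ordinals $s_n$ decrease, so the walk is finite. Each $r_n$ and $k_n$ is
contained in $H^\mu(s_0,r_0)$, so $c_n$ exists and is below $\mu$. The walk
does not mention $s$, and it is preserved by isomorphisms between hulls at
level $\nu$. Consequently $c_n$ is a definable function of $P^\nu$, $Q^\nu$,
$\mu$ and $\nu$, and
\begin{equation}\label{eq.ext}
\text{$c_n$ is unchanged if $Q$ is replaced by any $Q'$ with
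$Q\sqsubseteq^\nu Q'$.}
\end{equation}

\begin{definition}
A \emph{system} consists of a structure $Q=(s,r_0)$, called the \emph{bound},
structures $P_{ij}=(\sigma_{ij},p_i)$, and levels $\nu_l$, for $i,j,l<8$, such
that
\begin{enumerate}
\item $\sigma_{ij}$ is non-decreasing in $j$, and $\nu_l$ is non-decreasing
in $l$;
\item $h^{\nu_l}(P_{ij})\le h^{\nu_l}(Q)$ for all $i,j,l$;
\item if $i$, $j$ and $l$ are restricted to three subsets of $8$, the type
over $Q$ of the resulting part of the system depends only on the sizes of the
three subsets.
\end{enumerate}
\end{definition}

By Lemma \ref{lem.low}, in a system the walk from $Q$ to $P_{ij}$ at
$(\nu_{l'},\nu_l)$ is defined for all $i$, $j$ and $l'<l$.

\begin{lemma}[Walk Lemma]\label{lem.walk}
For every system there is an $n$ such that $k=k_n$ and $c_n$ do not depend on
$i,j,l',l$, and one of the following holds.
\begin{enumerate}
\item[\rm(I)] $\core^{\nu_l}(P_{ij})\sqsubseteq^{\nu_l}(s,k)$ for all $i,j,l$.
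\item[\rm(II)] There are distinct $\tau_i\le s$ such that, for all $j$ and
$l'<l$, $\tau_i$ is least with $P_{ij}\le^{\nu_l}_{\nu_{l'}}(\tau_i,k)$. Each
$(\tau_i,k)$ is its own core at each level $\nu_l$, and
$h^{\nu_l}(\tau_{i'},k)<h^{\nu_l}(P_{ij})$ whenever $\tau_{i'}<\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By indiscernibility all the walks have the same length, and each assertion
below need only be checked for one convenient choice of indices. Let $n$ be
the first step at which $s_n$ depends on the indices, or the last step if
there is no such step. Then $r=r_n$ is independent of the indices, so the
system is indiscernible over $r$.

For fixed $P$, $\nu$ and $r$, the ordinal $s_n$ is a non-increasing function
of $\mu$, so by Lemma \ref{lem.mono} it does not depend on $l'$. Write it as
$s(i,j,l)$. It is non-decreasing in $j$ and in $l$. Lemma \ref{lem.mono} also
shows that $k_n$ is constant, that $c_n$ is constant, and that the core
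parameter of $P_{ij}$ at level $\nu_l$ depends only on $i$. For $l'<l<l''$
the pair $(s(i,j,l),\nu_l)$ lies between $(s(i,j,l),\nu_{l'})$ and
$(s(i,j,l''),\nu_l)$. Hence $k$ is also the core parameter of $(s(i,j,l),r)$
at level $\nu_l$.

\case{1}{$s(i,j,l)$ is constant}
Then $n$ is the last step. Write $P$, $\mu$, $\nu$ for $P_{ij}$, $\nu_{l'}$,
$\nu_l$, and suppose $h^\nu(P)<h^\nu(s_n,r)$. By Lemma \ref{lem.low} there are
$\gamma$ and $w$ in $H^\mu(s_n,r)$ with $P\equiv^\nu(\gamma,w)$. By the
minimality of $s_n$, they are not both generated at an earlier stage. So
$s_n=\beta+1$ and $\beta\in H^\mu(s_n,r)$. Since $w\subseteq\gamma\le\beta$,
Lemma \ref{lem.fin} shows that the walk continues, which is a contradiction.
Thus the two heights are equal, the two cores are equivalent, and (I) holds.

\case{2}{$s(i,j,l)$ depends on $i$, but not on $j$ or $l$}
Call it $\tau_i$. If $\tau_{i'}<\tau_i$, then
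$h^{\nu_l}(\tau_{i'},r)<h^{\nu_l}(P_{ij})$, by Lemma \ref{lem.low} and the
minimality of $\tau_i$. From stage $\tau_{i'}$ on, $r$ and $k$ generate the
same hulls at each of our levels, so $\tau_i$ is also least for $k$. Thus
(II) holds.

\case{3}{$s(i,j,l)$ depends on $j$ or on $l$}
We let one index vary and fix the others. If $s(i,j,l)$ depends on $l$, fix
$i$ and $j$, and put
\[
\mu=\nu_0,\quad P(\xi)=P_{ij},\quad \nu(\xi)=\xi,\quad \xi_x=\nu_x .
\]
Otherwise fix $i$ and $l>0$, and put
\[
\mu=\nu_0,\quad P(\xi)=(\xi,p_i),\quad \nu(\xi)=\nu_l,\quad \xi_x=\sigma_{ix}.
\]
In both cases $1\le x<8$, and the $\xi_x$ are indiscernible over the fixed
data. Let $R(\xi)=(s(\xi),r)$, where $s(\xi)$ is least with
$P(\xi)\le^{\nu(\xi)}_\mu R(\xi)$. Let $f(\xi)$ be the least $\zeta>\xi$ for
which
\begin{equation}\label{eq.next}
P(\zeta)\le^{\nu(\zeta)}_{\nu(\xi)}R(\xi)
\end{equation}
fails. Both $s$ and $f$ are non-decreasing, and each is defined on an initial
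segment of the possible arguments.

The ordinals $s(\xi_x)$ strictly increase, and it follows that
$f(\xi_x)\le\xi_y$ for $x<y$. In the first situation this is because $s_n$
does not depend on $l'$. In the second it is by Lemma \ref{lem.low}, which
applies because $s(\xi_x)$ does not depend on the levels. If
$f^m(\xi_1)\le\xi_2$, then $f^{m+1}(\xi_1)\le f(\xi_2)\le\xi_3$, and hence
$f^{m+1}(\xi_1)\le\xi_2$ by indiscernibility. So the ordinals
$\zeta_m=f^m(\xi_1)$ have a supremum $\zeta\le\xi_2$.

Put $P=P(\zeta)$, $\nu=\nu(\zeta)$ and $R=(\sup_m s(\zeta_m),r)$. Then
$H^\nu(P)$ is the increasing union of the sets $H^{\nu(\zeta_m)}(P(\zeta_m))$,
and likewise for $R$. If $h^\nu(P)<h^\nu(R)$, then
$P<^\nu_{\nu(\zeta_m)}R(\zeta_m)$ for some $m$. This gives \eqref{eq.next} for
the pair $\zeta_m<\zeta_{m+1}$, contrary to the definition of $f$. If
$h^\nu(R)<h^\nu(P)$, then $R<^\nu_{\nu(\zeta_m)}P(\zeta_m)$ for some $m$. So
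at level $\nu(\zeta_m)$ the height of $R(\zeta_m)$ is less than that of
$P(\zeta_m)$, contrary to the definition of $s(\zeta_m)$.

Therefore $\core^\nu(P)\equiv^\nu\core^\nu(R)$. The two core parameters lie
between their values at $\xi_1$ and at $\xi_2$, so they are the same as at
$\xi_1$. Thus $\core^{\nu(\xi_1)}(P(\xi_1))\sqsubseteq^{\nu(\xi_1)}(s,k)$, and
(I) holds.
\end{proof}

\begin{cor}\label{cor.code}
Suppose that in a system $P_{ij}=P_j$ does not depend on $i$. Then there is a
definable function $\Phi$ such that the code
$c=\Phi(P_j^{\nu_l},Q^{\nu_l},\nu_{l'},\nu_l)$ is independent of $j$ and
$l'<l$, is below $\nu_{l'}$, and satisfies $P_j\sqsubseteq^{\nu_l}Q[c]$. The
value of $\Phi$ is unchanged if $Q$ is replaced by any $Q'$ with
$Q\sqsubseteq^{\nu_l}Q'$.
\end{cor}

\begin{proof}
Alternative (I) must hold. Compose $c_n$ with the least code $b$ such that
$\core^{\nu_l}(P_j)[b]=P_j$. By Lemma \ref{lem.mono}, $b$ does not depend on
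$j$ or $l$. The last assertion follows from \eqref{eq.ext}.
\end{proof}

\begin{cor}\label{cor.unique}
Suppose the pairs $P_j=(\sigma_j,p)$, $Q_j=(\tau_j,r)$, for $j\le8$, form an
indiscernible sequence over $\nu$, and each of these structures is its own
core at level $\nu$. Suppose also that $h^\nu(P_j)<h^\nu(Q_{j'})$ and
$h^\nu(Q_j)<h^\nu(P_{j'})$ for $j<j'$. Then $P_j\sqsubseteq^\nu Q_8$ for
$j<8$.
\end{cor}

\begin{proof}
Apply the Walk Lemma with bound $Q_8$ and with all levels equal to $\nu$. For
$0<j<8$, the walk to $P_j$ has $\tau_{j-1}<s_0\le\tau_{j+1}$. So the step
chosen in the proof is $n=0$, we have $k=r$, and (I) holds.
\end{proof}

\section{Presentations}\label{sec.pres}

An \emph{ordered bipartite graph} $G=(I,J,E)$ consists of a linearly ordered
set $I$ of \emph{rows}, a linearly ordered set $J$ of \emph{columns}, and a
function $E:I\times J\to2$. The \emph{pattern} of a set $S$ of vertices is its
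isomorphism type. A vertex is \emph{inner in $S$} if it is neither first nor
last on its side of $S$. A pair $(i,j)$ from $S$ is \emph{admissible in $S$}
if at least one of $i$ and $j$ is inner in $S$. When $S$ is not mentioned, it
is all of $G$. A set is \emph{$\eps$-uniform} if $E$ has the constant value
$\eps$ on it, and it is an \emph{$\eps$-square} if in addition it has ten rows
and ten columns.

The arguments which follow Definition \ref{def.pres} involve a bounded number
of vertices at a time, and the bound does not depend on the graph or on the
presentation. Fix a natural number $n_1$ greater than this bound, and let
$n_2=n_1+60$.

\begin{definition}
A \emph{block} is a set of at most $n_2$ vertices, each of which lies both in
a $0$-square and in a $1$-square contained in the set. A finite ordered
bipartite graph is \emph{rich} if
\begin{enumerate}
\item every set of at most $n_1$ vertices is contained in a block, and
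\item every pattern with at most $n_1$ vertices has a \emph{distinguished
copy} over which every extension of the pattern to at most $n_2$ vertices is
realized.
\end{enumerate}
\end{definition}

Richness is preserved when rows and columns are exchanged, and when the order
of either side is reversed.

\begin{lemma}\label{lem.rich}
There is a rich graph.
\end{lemma}

\begin{proof}
By amalgamation there is a finite graph satisfying (2). Add sets $X_0,X_1,X_2$
of ten rows each and sets $Y_0,Y_1,Y_2$ of ten columns each. Join $X_a$ to
$Y_b$ when $a+b=2$, the old rows to $Y_1$, and the old columns to $X_1$. The
sixty new vertices together with any set of at most $n_1$ vertices form a
block.
\end{proof}

\begin{definition}\label{def.pres}
Let $G$ be rich. Suppose we are given a term $t$, finite sequences $p_i$ of
ordinals for $i\in I$, and finite sets $q_j\subseteq\lambda$ for $j\in J$,
such that
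\[
t(p_i,q_j)=E(i,j)\quad\text{for all admissible $(i,j)$.}
\]
Let $\sigma_{ij}$ be the time of this computation and let
$P_{ij}=(\sigma_{ij},p_i)$. The \emph{level} $\nu_j$ of a column $j$ is the
least infinite ordinal which includes $q_j$. For a set $S$ of vertices, let
$D(S)$ list, in the order of their indices, the sets $q_j$ for $j\in S$ and
the collapses $P_{ij}^{\nu_l}$ for $(i,j)$ admissible in $S$ and $l\in S$.

These data form a \emph{presentation} of $G$ if $D(S)$ and $D(S')$ have the
same type whenever $S$ and $S'$ are blocks with the same pattern.
\end{definition}

Observe that the parameters $p_i$ are not part of $D(S)$. Only their collapses
are required to be homogeneous. For the rest of the section, fix a
presentation.

\begin{lemma}\label{lem.small}
For $|S|\le n_1$, the type of $D(S)$ depends only on the pattern of $S$.
\end{lemma}

\begin{proof}
Extend $S$ to a block, and realize this extension over the distinguished copy
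of the pattern of $S$.
\end{proof}

\paragraph{Adding vertices.}
By Lemma \ref{lem.small}, an assertion about $D(S)$ holds for all sets of a
given pattern once it holds for one of them. In proving such an assertion we
may therefore suppose that $S$ is accompanied by further vertices, in any
positions and with any adjacencies we choose. We refer to this as
\emph{adding vertices}. Similarly, if a property of $S$ can be decided from
$D(S\cup W)$ for some auxiliary set $W$, then it holds of $S$ if and only if
it holds of the distinguished copy, so it depends only on the pattern of $S$.
We tacitly include in our sets the vertices needed to witness that the pairs
under discussion are admissible, and those needed to compute the quantities
under discussion.

\begin{lemma}\label{lem.eps}
After reversing the order of $J$ if necessary, there is an $\eps<2$ such that
$\sigma_{ij}\le\sigma_{ij'}$ whenever both pairs are admissible, $j<j'$ and
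$E(i,j')=\eps$.
\end{lemma}

\begin{proof}
The two times can be compared in the collapses at level
$\max(\nu_j,\nu_{j'})$, so their order depends only on the pattern of
$\{i,j,j'\}$. Take an inner row $i$ and six columns at which it has the values
$0,1,0,1,0,1$. On the three columns with a given value the times are
monotone. So the largest of the six times occurs at one of the first two or
one of the last two columns, and after reversing we may assume the latter.
Let $\eps$ be the value at that column. The two middle columns show that the
inequality holds for both values of $E(i,j)$.
\end{proof}

From now on $\eps$ is as in this lemma, and \emph{uniform} and \emph{square}
mean $\eps$-uniform and $\eps$-square.

\paragraph{Working inside a row.}
Anything that concerns $p_i$ up to time $\sigma_{ij}$ and up to level $\nu_l$
can be read from $P_{ij}^{\nu_l}$. To apply Sections \ref{sec.compare} and
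\ref{sec.walks} to structures built from $p_i$, we add a column $j$ whose
time, and a column $l$ whose level, is at least as large as all those in use,
and we replace $p_i$ by the parameter of $P_{ij}^{\nu_l}$. The structures then
become definable from $D(S)$. If their indices run through disjoint intervals
of a uniform set, they have the indiscernibility required of a system. We
make this replacement without further mention.

\begin{lemma}\label{lem.indep}
Suppose a quantity is defined from $D(\{x\}\cup W)$ for all uniform sets
$\{x\}\cup W$ of a fixed pattern, with $x$ in a fixed position. Suppose it is
unchanged when one vertex of $W$ is replaced by another in the same position,
within a uniform set. Then it depends only on $x$. The same holds when $x$ is
a pair of rows and $W$ consists of columns.
\end{lemma}

\begin{proof}
Given $W$ and $W'$, add a third set $W''$ of the same shape, all of whose
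pairs with the other vertices and with each other have the value $\eps$.
Place the vertices of $W''$ which must precede $x$ before all the old vertices
of their side, and the rest after all the old vertices of their side. Both $W$
and $W'$ can be changed into $W''$ one vertex at a time.
\end{proof}

\begin{definition}
A quantity attached to one or more vertices is \emph{known} if, for each
block $S$ containing these vertices, it is definable from $D(S)$ by a formula
which depends only on the pattern of $S$ and the positions of the vertices.
For a quantity attached to admissible pairs $(i,j)$, this is required only
when $(i,j)$ is admissible in $S$.
\end{definition}

In particular, a quantity which depends only on a vertex $x$, and which can
be computed from any square containing $x$, is known.

\section{Lowering the levels}\label{sec.lower}

This section is devoted to the proof of the following theorem.

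\begin{theorem}\label{thm.nopres}
No rich graph has a presentation.
\end{theorem}

Assume otherwise. Among all presentations of all rich graphs, fix one for
which $\max_j\nu_j$ is least.

\begin{lemma}\label{lem.eta}
Each $q_j$ has a largest element $\eta_j>\omega$, and the sequence of the
$\eta_j$ is strictly monotone. In particular, $\nu_j=\eta_j+1$.
\end{lemma}

\begin{proof}
The sets $q_j$ all have the same type. If they are subsets of $\omega$, they
are equal. Then $E(i,j)$ does not depend on $j$ for an inner row $i$, although
$i$ lies in a $0$-square and in a $1$-square. So $\eta_j=\max q_j\ge\omega$.

By Lemma \ref{lem.small} the $\eta_j$ are constant or strictly monotone. If
they have the constant value $\eta$, remove $\eta$ from each $q_j$ and append
it to each $p_i$. The new collapses are definable from the old ones, so this
is a presentation with smaller levels. Hence the $\eta_j$ are distinct. As
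they have the same type, none is $\omega$.
\end{proof}

A \emph{window} for a row $i$ is a triple $(l',l,j)$ of columns at which $i$
has the value $\eps$, such that $j$ is inner, both $l'$ and $l$ precede $j$,
and $\nu_{l'}<\nu_l$. Call a code or a finite set \emph{low} if it is below
$\eta_j$ for every column $j$. By adding vertices we can find windows whose
levels are below any given $\eta_j$. So a code which is computed from a
window, is below $\nu_l$, and does not depend on the window, is low. For each
family of known codes below, the terms are the same for all members of the
family, because they are determined by the type.

The next two lemmas describe the two ways in which we shall lower the levels.

\begin{lemma}[Exchange]\label{lem.exchange}
There do not exist a term $t'$, known low sets $e_i$ for $i\in I$, and finite
sequences $k^j$ for $j\in J$, such that
\begin{enumerate}
\item $t'(k^j,e_i,q_j)=E(i,j)$ for all admissible $(i,j)$, and
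\item if $\tau_{ij}$ is the time of this computation, then
$(\tau_{ij},k^j)^{\nu_j}$ is known.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchange rows and columns. Give $j$ the parameter $k^j\cat q_j$, and give $i$
the set $e_i$. Each new level $\nu'$ is at most every $\eta_j$. The collapse
$(\tau_{ij},k^j\cat q_j)^{\nu'}$ is definable from $(\tau_{ij},k^j)^{\nu_j}$,
$q_j$ and $\nu'$. So for every block the new data are definable from the old,
and we have a presentation with smaller levels.
\end{proof}

\begin{lemma}[Relabeling]\label{lem.relabel}
There do not exist a sequence $u$ of terms, known low sets $e_i$ for $i\in I$,
and known sets $q'_j\subseteq\eta_j$ for $j\in J$, such that for all $i$ and
$j$, and every inner column $j_1$ with $E(i,j_1)=\eps$, the computation
$u(p_i,e_i,q'_j)$ converges to $q_j$ by time $\sigma_{ij_1}$.
\end{lemma}

\begin{proof}
Use the parameters $p_i\cat e_i$, the sets $q'_j$, and the term
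$t(p_i,u(p_i,e_i,q'_j))$. Suppose $(i,j)$ is admissible in a block. The block
has an inner column $j_1$ with $E(i,j_1)=\eps$, and the new time is at most
$\max(\sigma_{ij},\sigma_{ij_1})$. So the new collapse at the new level of a
column $l$ is definable from $e_i$, $q'_j$, $q'_l$ and the collapses of
$P_{ij}$ and $P_{ij_1}$ at level $\max(\nu_j,\nu_l)$. Again we have a
presentation with smaller levels.
\end{proof}

Reversing the order of $I$ if necessary, we may assume that
\begin{equation}\label{eq.orient}
h^{\nu_l}(P_{ij})\le h^{\nu_l}(P_{i'j})
\end{equation}
whenever $i<i'$ and $(l',l,j)$ is a window for both rows.

Consider a uniform set with eight rows followed by a row $i^+$, and with eight
columns used as levels, followed by eight columns used for times, followed by
an inner column $j^+$. By \eqref{eq.orient} and Lemma \ref{lem.eps}, the
structures $P_{ij}$ and the levels $\nu_l$, taken in increasing order, form a
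system with bound $Q=P_{i^+j^+}$. Apply the Walk Lemma. The step $n$ and the
alternative obtained are the same for all sets of this pattern.

\begin{lemma}\label{lem.I}
Alternative {\rm(I)} does not hold.
\end{lemma}

\begin{proof}
Suppose that it does. For a row $i$ with a window $(l',l,j_1)$, let $a_i$ and
$b_i$ be the least codes such that
\[
P_{ij_1}[a_i]=\core^{\nu_l}(P_{ij_1})
\quad\text{and}\quad
\core^{\nu_l}(P_{ij_1})[b_i]=P_{ij_1}.
\]
By Lemmas \ref{lem.mono} and \ref{lem.indep} they depend only on $i$. So they
are known and low. Put $p_i^0=a_i(p_i)$.

For admissible $(i,j)$ we have $t(b_i(p_i^0),q_j)=E(i,j)$. Let $R_{ij}$ be the
structure with parameter $p_i^0$ whose stage is the time of this computation.
This time is at most $\max(\sigma_{ij},\sigma_{ij_1})$, so $R_{ij}$ is obtained
by cutting off $P_{ij}[a_i]$ or $P_{ij_1}[a_i]$. Hence its collapses are
known.

Let $\nu$ be the largest level. We claim that any two structures $R_{ij}$ and
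$R_{i'j'}$ are comparable under $\sqsubseteq^\nu$. Add a window $(l',l,j^*)$
for both rows, with $\nu_l\ge\nu$ and with $j^*$ after all the columns in use.
By Lemma \ref{lem.eps},
\[
R_{ij}\sqsubseteq^{\nu}\core^{\nu_l}(P_{ij^*})
\quad\text{and}\quad
R_{i'j'}\sqsubseteq^{\nu}\core^{\nu_l}(P_{i'j^*}).
\]
By (I) the two cores are $\sqsubseteq^{\nu}$-below a single structure, and the
claim follows.

Let $k$ be the parameter of a $\sqsubseteq^\nu$-largest $R_{ij}$. Then
$t(b_i(k),q_j)=E(i,j)$ for all admissible pairs, and if $\tau_{ij}$ is the
time of this computation, then $(\tau_{ij},k)\equiv^\nu R_{ij}$. Taking
$k^j=k$, and taking for $e_i$ the set of ordinals in $b_i$, we contradict
Lemma \ref{lem.exchange}.
\end{proof}

So (II) holds, and by \eqref{eq.orient} the stages $\tau_i$ increase with $i$.
The code $c_n$ is computed from $i^+$, an earlier row, a window and $j^+$. By
the Walk Lemma, \eqref{eq.ext} and Lemma \ref{lem.indep}, it depends only on
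$i^+$. Call it $a_{i^+}$. It is low, and it can be computed from any square
whose last row is $i^+$. Put $k_{i^+}=a_{i^+}(p_{i^+})$.

If $i<i^+$ and $(l',l,j)$ is a window for both rows, let
\[
K_{ii^+}=(\tau,k_{i^+}),\quad\text{where $\tau$ is least with }
P_{ij}\le^{\nu_l}_{\nu_{l'}}(\tau,k_{i^+}).
\]
By (II) and Lemma \ref{lem.indep}, this structure does not depend on the
window. It is its own core at level $\nu_l$, and within a uniform set
\begin{equation}\label{eq.chain}
h^{\nu_l}(P_{ij})\le h^{\nu_l}(K_{ii^+})<h^{\nu_l}(P_{i'j})
\quad\text{for } i<i'<i^+ .
\end{equation}
A window and a column $j^+$ can be added before any given column. Hence, for
every inner column $j_1$ with $E(i^+,j_1)=\eps$,
\begin{equation}\label{eq.inside}
\text{$K_{ii^+}$ is obtained by cutting off $P_{i^+j_1}[a_{i^+}]$.}
\end{equation}
In particular, the collapse of $K_{ii^+}$ at the level of any column can be
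read from the data.

\begin{lemma}\label{lem.K}
For the level $\nu$ of any column, $K_{ii^+}^\nu$ does not depend on $i^+$.
\end{lemma}

\begin{proof}
Consider two rows $i^+$ and $i^{++}$ after $i$. Adding vertices, we may assume
that $\nu=\nu_l$ for a window $(l',l,j)$, and that $i$ is the first of nine
rows before $i^+$ and $i^{++}$, all in one uniform set with this window. Let
$i'$ be the last of the nine. By \eqref{eq.chain}, Corollary \ref{cor.unique}
applies and gives $K_{ii^+}\sqsubseteq^\nu K_{i'i^{++}}$. The stages of
$K_{ii^+}$ and $K_{ii^{++}}$ are defined by the same minimality condition, so
$K_{ii^+}\equiv^\nu K_{ii^{++}}$.
\end{proof}

We write $K_i$ for any of the structures $K_{ii^+}$. For $i<i'$ we have
$K_i\sqsubseteq^\nu K_{i'}$, so the $K_i$ form a single chain which passes
through all the rows. We cannot yet apply Lemma \ref{lem.exchange}, because
$K_i$ is computed with the help of a later row, and the last row of a block
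has none. The remaining two lemmas remove this difficulty. Whether or not
$\eta_j\in H^{\eta_j}(K_i)$ can be read from $K_i^{\nu_j}$, so the answer is
the same for all pairs with $E(i,j)=\eps$ for which $K_i$ is defined.

\begin{lemma}\label{lem.noncrit}
For such pairs it is not the case that $\eta_j\in H^{\eta_j}(K_i)$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $g_j$ be the least code such that $K_i[g_j]$ has
parameter $q_j$, where $E(i,j)=\eps$. Then $g_j$ is below $\eta_j$. By Lemmas
\ref{lem.mono} and \ref{lem.indep} it does not depend on $i$, so it is known.
Let $T_j$ be $K_i$ cut off at the time at which $g_j$ converges. The collapses
of $T_j$ do not depend on $i$ either. The $T_j$ are monotone in $j$ with
respect to $\sqsubseteq^\nu$, in a direction which is the same for all levels
$\nu$.

Now fix a row $i$ and an inner column $j_1$ with $E(i,j_1)=\eps$. Within a
uniform set, add eight columns $j$ on that side of $j_1$ toward which the
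$T_j$ increase. Add eight more columns $l$, beyond all of these, on the side
toward which the levels increase. Add also a row $i_1<i$. Each $T_j$ is a
cut-off of $K_{i_1i}$, and $a_i$ is low, so \eqref{eq.inside} gives
$h^{\nu_l}(T_j)\le h^{\nu_l}(P_{ij_1})$. Thus we have a system with bound
$P_{ij_1}$, and Corollary \ref{cor.code} yields a code
\[
c_i=\Phi(T_j^{\nu_l},P_{ij_1}^{\nu_l},\nu_{l'},\nu_l)
\quad\text{with}\quad
T_j\sqsubseteq^{\nu_l}P_{ij_1}[c_i].
\]
By that corollary it is unchanged when one of $j$, $l'$, $l$, $j_1$ is moved.
So it depends only on $i$, and it is low. Moreover $T_j^{\nu_l}$ can be
computed from any two rows of a square containing $j$ and $l$; they need not
precede $i$. Hence $c_i$ is known for every row.

Finally let $i$ and $j_1$ be as above, and let $j$ be an arbitrary column. Add
columns $j^*$, $l'$ and $l$ in the pattern just used, with
$T_j\sqsubseteq^{\nu_l}T_{j^*}$ and $\nu_l\ge\nu_j$. Then
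$T_j\sqsubseteq^{\nu_j}P_{ij_1}[c_i]$, so $g_j(c_i(p_i))$ converges to $q_j$
by time $\sigma_{ij_1}$. Taking for $e_i$ and $q'_j$ the sets of ordinals in
$c_i$ and $g_j$, we contradict Lemma \ref{lem.relabel}.
\end{proof}

\begin{lemma}\label{lem.crit}
For such pairs it is not the case that $\eta_j\notin H^{\eta_j}(K_i)$.
\end{lemma}

\begin{proof}
Suppose that it is. We first show that each column knows a continuation of
the whole chain. Fix a column $j$. By Lemma \ref{lem.bound}, the structures
$K_i$, for eight rows $i$ of a uniform set containing $j$, form a system with
bound $U_{\eta_j}$ and with all levels equal to $\eta_j$. Here the rows index
the stages. Let $c$ be the code given by Corollary \ref{cor.code}, let
$V_j=U_{\eta_j}[c]$, and let $v_j$ be the parameter of $V_j$. By Lemma
\ref{lem.indep}, $V_j$ depends only on $j$, and it is known. We have
\begin{equation}\label{eq.guess}
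K_i\sqsubseteq^{\eta_j}V_j
\end{equation}
whenever $K_i$ is defined. If $E(i,j)\ne\eps$, this is seen by adding a later
row which has the value $\eps$ at $j$.

Next fix a row $i$, and add a later row so that $K_i$ is defined. By
\eqref{eq.chain}, the structures $P_{ij}$ and the levels $\nu_l$ coming from
windows for $i$ form a system with bound $K_i$. Corollary \ref{cor.code} gives
a code $c_i$, independent of the window and therefore low, with
\begin{equation}\label{eq.row}
P_{ij}\sqsubseteq^{\nu_l}K_i[c_i].
\end{equation}
By \eqref{eq.guess} and the last part of that corollary,
\[
c_i=\Phi(P_{ij}^{\nu_l},V_{j'}^{\nu_l},\nu_{l'},\nu_l)
\]
for any column $j'$ with $\eta_{j'}\ge\nu_l$. This formula makes no use of a
row after $i$, so $c_i$ is known for every row. Adding a window with a later
time and a higher level, we see that \eqref{eq.row} holds for every admissible
$(i,j)$ and every $l$.

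Let $e_i$ be the set of ordinals in $c_i$, and write $t(c_i(k),q_j)$ as
$t'(k,e_i,q_j)$. Let $(i,j)$ be admissible. Call $k$ \emph{suitable} for this
pair if either
\begin{enumerate}
\item[(a)] $k=v_{j'}$ for a column $j'$ with $\eta_{j'}>\eta_j$, or
\item[(b)] $k=k_{i^+}$ for a row $i^+>i$ which is the last row of a square.
\end{enumerate}
Add vertices so that $K_i$, and each relevant $K_{ii^+}$, is defined. Then
\eqref{eq.row}, \eqref{eq.guess} and Lemma \ref{lem.K} show that
$t'(k,e_i,q_j)=E(i,j)$ for every suitable $k$, and that the collapse
$(\tau,k)^{\nu_j}$ at the time $\tau$ of this computation is the same for all
suitable $k$. In case (b), \eqref{eq.inside} shows that this collapse can be
read from $P_{i^+j_1}^{\nu_j}$, for any inner $j_1$ with $E(i^+,j_1)=\eps$.

Choose $k^j$ as follows. If $j$ is not the column of highest level in $G$, use
(a) with $j'$ that column. Otherwise use (b) with $i^+$ the last row of $G$.
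In the second case $j$ is not inner, so every $i$ with $(i,j)$ admissible
precedes $i^+$. Thus $k^j$ is suitable for every admissible $(i,j)$.

Suppose now that $(i,j)$ is admissible in a block $S$. If $j$ is inner in $S$,
then $S$ has a column of higher level, and (a) provides a suitable $k$. If $i$
is inner in $S$, then (b) provides one, with $i^+$ the last row of $S$. In
either case $(\tau_{ij},k^j)^{\nu_j}$ is definable from $D(S)$. This
contradicts Lemma \ref{lem.exchange}.
\end{proof}

Lemmas \ref{lem.noncrit} and \ref{lem.crit} contradict each other, and this
completes the proof of Theorem \ref{thm.nopres}.

\section{The colorings}\label{sec.color}

Fix a rich graph $G$. We also regard it, and each of its blocks, as an ordered
graph in which the rows precede the columns. Let $C$ be a graph as in Theorem
\ref{thm.main} or Theorem \ref{thm.rado}. We may assume that its vertices are
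ordinals below $\lambda$, where $\lambda=\max(|C|,\aleph_0)$. By Lemma
\ref{lem.term} there are a term $t$ and a pair $p$ of ordinals below $\theta$
such that $t(p,x,y)$ is $1$ if $x$ and $y$ are adjacent in $C$ and $0$ if they
are not.

\begin{lemma}\label{lem.types}
There are no vertices $x_i$ for $i\in I$ and $y_j$ for $j\in J$ of $C$ such
that $x_i$ is adjacent to $y_j$ exactly when $E(i,j)=1$, and blocks with the
same pattern give sequences of vertices with the same type over $p$.
\end{lemma}

\begin{proof}
Put $p_i=p\cat\langle x_i\rangle$ and $q_j=\{y_j\}$. Then $D(S)$ is definable
from $p$ and the vertices indexed by $S$, so we would have a presentation of
$G$, contrary to Theorem \ref{thm.nopres}.
\end{proof}

For each length, list the formulas with parameter $p$ in that many variables.
For sequences $x$ and $y$ of vertices of the same length, let $\Delta(x,y)$ be
the index of the first formula which holds in $L_\theta$ of one of them and
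not of the other. Let $\Delta(x,y)=\omega$ if there is none.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $\Gamma\oplus\Gamma'$ for the ordered graph consisting of $\Gamma$
followed by $\Gamma'$, with no edges between them. Let $A$ be the sum of the
graphs $\Gamma\oplus\Gamma$, as $\Gamma$ runs through the patterns of the
blocks of $G$. By amalgamation there is a finite ordered graph $B$ containing
$G\oplus A$ such that, for each $\Gamma$, every copy of $\Gamma\oplus\Gamma$ in
$G\oplus A$ is the corresponding summand of some copy of $A$ in $B$. Note that
$A$ and $B$ do not depend on $C$.

Color a copy of $A$ in $C$ by listing, for each $\Gamma$, the value of $\Delta$
on the two halves of its summand $\Gamma\oplus\Gamma$. There are countably many
colors. Suppose that some copy of $B$ is monochromatic, and identify it with
$B$. Let $S$ be a block of $G$ with pattern $\Gamma$, and let $S'$ and $S''$ be
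the halves of the summand $\Gamma\oplus\Gamma$ of $A$ in $G\oplus A$. Any two of
$S$, $S'$ and $S''$ form a copy of $\Gamma\oplus\Gamma$, so
\[
\Delta(S,S')=\Delta(S,S'')=\Delta(S',S'').
\]
One formula cannot separate three sequences pairwise, so the common value is
$\omega$. Thus every block with pattern $\Gamma$ has the type of $S'$ over $p$.
This contradicts Lemma \ref{lem.types}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rado}]
Let $n=2n_2$. Color an $n$-element set by the table of the values of $\Delta$
on all pairs of sequences from it of a common length at most $n_2$, the entries
of the table being indexed by positions in the set. Suppose $X$ has infinite
VC dimension and $[X]^n$ receives finitely many colors. Then $\Delta$ takes
finitely many values on pairs of such sequences from $X$, so these sequences
realize only finitely many types over $p$.

For any finite ordered graph $G^*$ there are $x_g,y_g\in X$, for $g\in G^*$,
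such that $x_g$ is adjacent to $y_{g'}$ exactly when $g$ is adjacent to $g'$.
Color each subset of $G^*$ of size at most $n_2$ by the types over $p$ of all
the sequences obtained by choosing $x_g$ or $y_g$ at each of its vertices. The
number of colors has a finite bound which does not depend on $G^*$. By
finitely many applications of the Ne\v set\v ril--R\"odl theorem, we can
choose $G^*$ so that it must contain a copy of $G$ on which the color of a
subset depends only on its isomorphism type. Using the $x_g$ for the rows of
this copy and the $y_g$ for its columns, we contradict Lemma \ref{lem.types}.
\end{proof}

\section{Further remarks}\label{sec.remarks}

Theorems \ref{thm.main} and \ref{thm.rado} apply to hosts whose size is the
least weakly compact cardinal $\kappa$ of $L$. In particular, the conclusion
of the theorem of D\v zamonja, Larson and Mitchell on $\mathbb G_\kappa$ fails
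there for some $m$, even if one asks only for a copy of the countable Rado
graph. Our proof does not reach larger hosts, because Lemma \ref{lem.crit}
needs the bound of Lemma \ref{lem.bound} at each $\eta_j$.

\begin{question}
Does $V=L$ alone imply that there are finite ordered graphs $A$ and $B$ with
$C\nrightarrow(B)^A_\omega$ for all $C$?
\end{question}

We have made no attempt to keep $A$ small. By Hajnal's theorem \cite{Hajnal},
there is no counterexample for colorings of edges with a finite target.

\begin{question}
What is the least number of vertices of a graph $A$ for which Theorem
\ref{thm.main} holds?
\end{question}

The reduction in Section \ref{sec.lower} uses homogeneity for sets with
several rows and several columns. It therefore says nothing about colorings
of edges with an infinite target, where the counterexample of \cite{HK} is
obtained by forcing.

\begin{question}
Is there in $L$ a graph which has no host for colorings of the edges with
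countably many colors? Is the countable Rado graph an example?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} F.~G. Abramson and L.~A. Harrington, Models without
indiscernibles, \emph{J. Symbolic Logic} 43 (1978), 572--600.

\bibitem{Boney} W.~Boney, Erd\H os--Rado classes, arXiv:1810.01513.

\bibitem{Devlin} K.~J. Devlin, \emph{Constructibility}, Springer, Berlin,
1984.

\bibitem{DS} N.~Dobrinen and S.~Shelah, The Halpern--L\"auchli theorem at
singular cardinals and failures of weak versions, arXiv:2209.11226.

\bibitem{DLM1} M.~D\v zamonja, J.~A. Larson and W.~J. Mitchell, A partition
theorem for a large dense linear order, \emph{Israel J. Math.} 171 (2009),
237--284.

\bibitem{DLM2} M.~D\v zamonja, J.~A. Larson and W.~J. Mitchell, Partitions of
large Rado graphs, \emph{Arch. Math. Logic} 48 (2009), 579--606.

\bibitem{ER} P.~Erd\H os and R.~Rado, A partition calculus in set theory,
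\emph{Bull. Amer. Math. Soc.} 62 (1956), 427--489.

\bibitem{FK} S.~D. Friedman and P.~Koepke, An elementary approach to the fine
structure of $L$, \emph{Bull. Symbolic Logic} 3 (1997), 453--468.

\bibitem{Hajnal} A.~Hajnal, Embedding finite graphs into graphs colored with
infinitely many colors, 1991.

\bibitem{HK} A.~Hajnal and P.~Komj\'ath, Embedding graphs into colored graphs,
\emph{Trans. Amer. Math. Soc.} 307 (1988), 395--409.

\bibitem{Jensen} R.~B. Jensen, The fine structure of the constructible
hierarchy, \emph{Ann. Math. Logic} 4 (1972), 229--308.

\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl, Partitions of finite relational
and set systems, \emph{J. Combin. Theory Ser. A} 22 (1977), 289--312.

\bibitem{Sh289} S.~Shelah, Consistency of positive partition theorems for
graphs and models, in \emph{Set Theory and its Applications (Toronto, 1987)},
Lecture Notes in Math. 1401, Springer, Berlin, 1989, 167--193.

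\bibitem{Sh288} S.~Shelah, Strong partition relations below the power set:
consistency; was Sierpi\'nski right? II, in \emph{Sets, Graphs and Numbers
(Budapest, 1991)}, North-Holland, Amsterdam, 1992, 637--668.

\bibitem{Tod} S.~Todorcevic, Partitioning pairs of countable ordinals,
\emph{Acta Math.} 159 (1987), 261--294.

\end{thebibliography}
\end{document}
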